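\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thrm]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\RN}{\mathscr{RN}}
\newcommand{\DN}{\mathscr{DN}}
\newcommand{\ES}{\mathscr{E}_S(Q)}
\newcommand{\Dx}{\mathscr{D}_{(x_n)}(Q)}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Arbitrary sets of orders of normality for Cantor series expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q$ be any basic sequence that is infinite in limit and fully divergent, and let $S\subseteq\N$ be arbitrary. We prove that the numbers which are $Q$-normal of exactly the orders in $S$ form a set of full Hausdorff dimension. D. Airey and B. Mance obtained this for a specially constructed $Q$ and for sets $S$ that are almost closed under addition, and they conjectured that examples exist for every $S$. We also give a zero--infinity criterion for the Hausdorff measures of this set, which depends on $S$ only through the least missing order. With no hypothesis on $Q$ at all, the dimension is at least that of the set of $Q$-normal numbers.

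More generally, the frequencies of all finite patterns of digits can be prescribed independently. For non-decreasing $Q$ this determines every implication between the notions of normality along arithmetic progressions. For computable $Q$, a computable example exists if and only if $S$ is $\Pi^0_3$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Normal numbers}

We begin with an integer base $b\ge2$.

\begin{definition}
A real number is \emph{normal of order $k$ in base $b$} when each of the $b^k$ words of length $k$ has limiting frequency $b^{-k}$ among its digits. These numbers form the set $\sN_k(b)$. The members of $\bigcap_k\sN_k(b)$ are \emph{normal in base $b$}.
\end{definition}

By a theorem of \'E. Borel \cite{Borel}, almost every number is normal. Several other tests select the same numbers. One may ask that $(b^nx)$ be uniformly distributed mod $1$ (D. D. Wall \cite{Wall}), count words of length $m$ only at positions in a fixed class mod $m$ (I. Niven and H. S. Zuckerman \cite{NZ}), or read the digits along an arithmetic progression (see H. Furstenberg \cite{Furstenberg}).

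Given a family of normality conditions, which of them can hold while all the others fail? W. M. Schmidt \cite{Schmidt} answered this for normality in different bases, and V. Becher, Y. Bugeaud, and T. A. Slaman \cite{BBS} answered it for simple normality. For the orders in a single base only initial segments of $\N$ can occur, since summing over the last digit of a word gives $\sN_{k+1}(b)\subseteq\sN_k(b)$. Our subject is the same question for Cantor series.

\subsection{Normality with respect to the Cantor series expansions}

These expansions are due to G. Cantor \cite{Cantor}, and their digit frequencies were studied by A. R\'enyi \cite{Renyi}. Write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. A \emph{basic sequence} is a sequence $Q=(q_n)_{n\ge1}$ of integers $q_n\ge2$. Put $\delta_n=(q_1\cdots q_n)^{-1}$. Each real $x$ has exactly one expansion
$$
x=E_0+\sum_{n\ge1}E_n\delta_n
$$
with $E_0=\lfloor x\rfloor$, with integer digits $0\le E_n<q_n$, and with $E_n\ne q_n-1$ infinitely often. Fixing $E_0,\dots,E_n$ gives an interval of length $\delta_n$, called a \emph{cylinder of order $n$}.

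A \emph{block of length $k$} is an element $B\in\N_0^k$. Let $N_n(B,x)$ count the $j\le n$ with $(E_j,\dots,E_{j+k-1})=B$, and put
$$
Q_n^{(k)}=\sum_{j=1}^n\frac1{q_j\cdots q_{j+k-1}},\qquad T_{Q,n}(x)=q_1\cdots q_nx \bmod 1 .
$$
The sequence $Q$ is \emph{infinite in limit} if $q_n\to\infty$. It is \emph{$k$-divergent} if $Q_n^{(k)}\to\infty$, and \emph{fully divergent} if this holds for all $k$. We use the definitions of \cite{AM}.

\begin{definition}\label{def:normal}
The set $\sN_k(Q)$ of numbers \emph{$Q$-normal of order $k$} consists of the $x$ with $N_n(B,x)/Q_n^{(k)}\to1$ for every block $B$ of length $k$, and $\sN(Q)=\bigcap_k\sN_k(Q)$. The set $\RN(Q)$ of \emph{$Q$-ratio normal} numbers consists of the $x$ with $N_n(B,x)/N_n(B',x)\to1$ whenever $B$ and $B'$ have equal length. The set $\DN(Q)$ consists of the $x$ for which $(T_{Q,n}(x))$ is uniformly distributed. For a sequence $(x_n)$ in $[0,1)$, the set $\Dx$ consists of the $y$ with $T_{Q,n}(y)-x_n\to0$ along a set of density one.
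\end{definition}

\begin{thrm}[B. Mance \cite{Mance}]\label{thm:typical}
If $Q$ is infinite in limit and fully divergent, then Lebesgue almost every number lies in $\sN(Q)$.
\end{thrm}

For $S\subseteq\N$, the numbers that are normal of exactly the orders in $S$ form the set
$$
\ES=\bigcap_{k\in S}\sN_k(Q)\setminus\bigcup_{k\notin S}\sN_k(Q).
$$
B. Li and B. Mance \cite{LM} found, for each $k$, a basic sequence and a number normal of order $k$ but of no lower order. D. Airey and B. Mance \cite{AMdim} proved $\dim_H\ES=1$ for $S=\{\ell,\ell+1,\dots\}$ and special sequences $Q$, and likewise $\dim_H(\sN(Q)\setminus\DN(Q))=1$. They posed the problem of proving both statements for all $Q$ that are infinite in limit and fully divergent.

The closest earlier work, and the strongest that we know of, is their paper \cite{AM}. There $S$ is called \emph{almost closed under addition} if $((S-k)\cap\N)\setminus S$ has density zero for all $k\in S$. For such $S$ they construct a sequence $Q$ with $\dim_H\ES=1$. For the set of odd numbers they left open whether $\ES\ne\emptyset$ for even one $Q$. The later paper of D. Airey, S. Jackson, and B. Mance \cite{AJM} determines the Borel complexity of $\sN_k(Q)$ and of the differences between $\sN(Q)$, $\RN(Q)$, and $\DN(Q)$.

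\subsection{$Q$-normality along arithmetic progressions}

One notation will cover all the notions we need. A \emph{shape} is a finite set $K\subseteq\N_0$ containing $0$. A \emph{pattern} of shape $K$ is a map $B:K\to\N_0$. It \emph{occurs at $j$} in $x$ if $E_{j+t}=B(t)$ for all $t\in K$. Thus blocks of length $k$ are the patterns of shape $[k]=\{0,\dots,k-1\}$.

A \emph{progression} of modulus $m\ge1$ is a set $A=\{j\in\N:j\equiv r \bmod m\}$, and its density is $d(A)=1/m$. Let $N_n(B,A,x)$ count the $j\in A$ with $j\le n$ at which $B$ occurs, and set
$$
w_K(j)=\prod_{t\in K}\frac1{q_{j+t}},\qquad W_n(K,A)=\sum_{j\le n,\ j\in A}w_K(j),\qquad W_n(K)=W_n(K,\N).
$$

\begin{definition}
The pair $(K,A)$ is \emph{divergent} if $W_n(K,A)\to\infty$. A number $x$ is \emph{$(K,A)$-normal} if $N_n(B,A,x)/W_n(K,A)\to1$ for all $B$ of shape $K$. It is \emph{$(K,A)$-ratio normal} if $N_n(B,A,x)/N_n(B',A,x)\to1$ for all $B,B'$ of shape $K$.
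\end{definition}

If $A$ has modulus $m$, we say that $([m],A)$ is of \emph{type I}, and that the pairs $(\{0,m,\dots,(k-1)m\},A)$ with $k\ge1$ are of \emph{type II}. The sets studied in \cite{AM} are then as follows. A number is in $\sN^I(Q)$ if it is normal for all pairs of type I, and in $\RN^I(Q)$ if it is ratio normal for all of them. It is in $\sN^I_{Ab}(Q)$ if it is normal for no pair of type I with $m\ge2$. The pairs of type II give $\sN^{II}(Q)$, $\RN^{II}(Q)$, and $\sN^{II}_{Ab}(Q)$ in the same way.

For $S$ almost closed under addition, it is shown in \cite{AM} that
$$
\RN^I(Q)\cap\RN^{II}(Q)\cap\sN^I_{Ab}(Q)\cap\ES\setminus\sN^{II}(Q)\ne\emptyset
$$
whenever $Q$ is non-decreasing, infinite in limit, and fully divergent. For a specially constructed $Q$, this set is shown to meet each $\Dx$ in full dimension. Airey and Mance conjectured that the non-emptiness holds for every $S$. They also noted that their method does not reach $\sN(Q)\cap\sN^{II}_{Ab}(Q)$.

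\subsection{Computability}

A real number is \emph{computable} if some algorithm approximates it to any requested accuracy. A set $S\subseteq\N$ is $\Pi^0_3$ if there is a decidable relation $R$ with
\begin{equation}\label{eq:pi3}
k\in S\iff\forall a\,\exists b\,\forall c\ R(k,a,b,c).
\end{equation}
V. Becher and T. A. Slaman \cite{BS} showed that every $\Pi^0_3$ set of integer bases closed under multiplicative dependence is the set of bases in which some computable number is normal. Theorem~\ref{thm:comp} below is modelled on their result. In \cite{AM}, a computable member of $\ES$ is obtained for a suitable computable $Q$ when $S$ is computable and almost closed under addition.

\subsection{Statement of results}

Throughout, $S$ is an arbitrary subset of $\N$ and $(x_n)$ is an arbitrary sequence in $[0,1)$. We start with the two statements that are easiest to compare with earlier work.

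\begin{thrm}\label{thm:weak1}
If $Q$ is infinite in limit and fully divergent, then
$$
\dim_H\bigl(\Dx\cap\RN(Q)\cap\ES\bigr)=1 .
$$
\end{thrm}

This includes the odd orders. It also solves the problem from \cite{AMdim} mentioned above: take $S=\{\ell,\ell+1,\dots\}$, or $S=\N$ and $x_n=0$.

\begin{thrm}\label{thm:weak2}
If $Q$ is non-decreasing, infinite in limit, and fully divergent, then the set
\begin{equation}\label{eq:APset}
\RN^I(Q)\cap\RN^{II}(Q)\cap\sN^I_{Ab}(Q)\cap\sN^{II}_{Ab}(Q)\cap\ES
\end{equation}
meets $\Dx$ in a set of Hausdorff dimension one.
\end{thrm}

This proves the conjecture of Airey and Mance, with full dimension in place of non-emptiness and with abnormality of type II added. An example in Section~\ref{sec:sketch} shows that monotonicity cannot be omitted here.

The remaining theorems go further. The first has no hypothesis on $Q$.

\begin{thrm}\label{thm:all}
For every basic sequence $Q$,
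$$
\dim_H\bigl(\RN(Q)\cap\ES\bigr)\ge\dim_H\sN(Q),
$$
and $\RN(Q)\cap\ES$ is non-empty whenever $\sN(Q)$ is.
\end{thrm}

Since $\mathscr{E}_{\N}(Q)=\sN(Q)$, it follows that every set of orders occurs if and only if a $Q$-normal number exists. Likewise, every set of orders occurs in full dimension if and only if $\dim_H\sN(Q)=1$.

Next we measure $\ES$ on a finer scale. By a \emph{gauge} we mean a non-decreasing $h:(0,1]\to(0,\infty)$ such that $h(0+)=0$ and $h(t)/t$ is non-increasing. The associated Hausdorff measure is denoted by $\mathcal H^h$. Dichotomies between measure zero and infinity are familiar for sets invariant under many translations \cite{BDK}. The next theorem says which case holds.

\begin{thrm}\label{thm:gauge}
Let $Q$ be infinite in limit and fully divergent, let $S\ne\N$, and let $k=\min(\N\setminus S)$. For a gauge $h$ put $\eta_n=\log(h(\delta_n)/\delta_n)$. Then
$$
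\mathcal H^h\bigl(\ES\cap[0,1)\bigr)=
\begin{cases}
0&\text{if }\eta_n/Q_n^{(k)}\to0,\\
\infty&\text{otherwise.}
\end{cases}
$$
\end{thrm}

Theorems~\ref{thm:weak1} and~\ref{thm:weak2} will be deduced from the following result, in which the functions $f_B$ need not be related to each other in any way.

\begin{thrm}\label{thm:freq}
Let $Q$ be infinite in limit. There is a sequence $L_j\to\infty$, depending only on $Q$, with the following property. For each pattern $B$ let $f_B:\N\to[0,\infty)$ satisfy $f_B(j)=o(L_j)$. Then the set of $y\in\Dx$ such that
\begin{equation}\label{eq:freq}
N_n(B,A,y)=(1+o(1))\sum_{j\le n,\ j\in A}f_B(j)w_K(j)+o\bigl(W_n(K,A)\bigr)
\end{equation}
for all divergent pairs $(K,A)$ and all $B$ of shape $K$ has Hausdorff dimension one.
\end{thrm}

For a fixed shape, the counts along different progressions are tied together by additivity. For non-decreasing $Q$ there is no other constraint.

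\begin{definition}
A \emph{content} is a map $\nu$ from progressions to $[0,\infty]$ that is additive whenever a progression is partitioned into finitely many progressions. A family $\mathcal F$ of progressions is \emph{closed} if, for each progression $A\notin\mathcal F$, some content agrees with $d$ on $\mathcal F$ but not at $A$.
\end{definition}

\begin{thrm}\label{thm:class}
Let $Q$ be non-decreasing, infinite in limit, and fully divergent. For each shape $K$ let $\mathcal F_K$ be a family of progressions. Let $\mathscr X$ be the set of $y$ such that, for all $K$ and $A$,
$$
y\text{ is $(K,A)$-normal}\iff A\in\mathcal F_K .
$$
If every $\mathcal F_K$ is closed, then $\dim_H(\mathscr X\cap\Dx)=1$. Otherwise $\mathscr X$ is empty.
\end{thrm}

\begin{thrm}\label{thm:comp}
Let $Q$ be computable, infinite in limit, and fully divergent. Then $\ES$ contains a computable number if and only if $S$ is $\Pi^0_3$. If $Q$ is also non-decreasing, the same is true of the set \eqref{eq:APset}.
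\end{thrm}

\section{Sketch of proof and general discussion}\label{sec:sketch}

Consider first how to obtain a number that is normal of every order except $2$. Start from a $Q$-normal number, and call a digit small if it lies below a slowly growing threshold. Since $Q_n^{(k+1)}=o(Q_n^{(k)})$, nearly all occurrences of a fixed block have a large digit on both sides. Now make the substitution
$$
(\text{large},\,a,\,b,\,\text{large})\longmapsto(\text{large},\,\lfloor a/2\rfloor,\,b,\,\text{large})
$$
wherever $a$ and $b$ are small. Each block of length $2$ has two preimages, so its count doubles. A fixed longer block eventually meets no altered digit, because it cannot contain a large one. The count of a fixed single digit changes by only $o(Q_n^{(1)})$. Thus order $2$ is lost and no other order is affected. The same can be done for any set of lengths at once.

The alterations lie in a set of dimension zero, so they cannot lower Hausdorff dimension. For Theorem~\ref{thm:gauge} we alter digits only in widely separated windows and count preimages. For Theorem~\ref{thm:freq} we start from random digits and overwrite each isolated cluster of small digits by a random pattern of the same shape.

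Some ingredients come from earlier work. Lowering a sparse set of digits of a normal number is a device of \cite{AJM}. Filling the unused positions with large digits that follow $(x_n)$ comes from \cite{AMdim,AM}. Lemma~\ref{lem:sum} is a form of a standard product inequality for dimensions (see \cite{Tricot}). The effective part of Lemma~\ref{lem:law} is the method of A. M. Turing, as presented in \cite{BFP}. The constructions in \cite{LM,AM} instead carry digits from one basic sequence to another, which leads to a system of polynomial equations. We do not use that system, and we do not settle the conjecture in \cite{AM} about its solutions.

Theorem~\ref{thm:class} is easy to apply, because $\{A:\nu(A)=d(A)\}$ is closed for every content $\nu$. Using contents given by densities of period $m$, one finds that the conditions of type II with $k,m\ge2$ may be chosen to hold or fail at will. For $m\ge2$, consider normality of order $m$ together with the $m$ conditions of type I and modulus $m$. The only restriction on these $m+1$ conditions is that the number which fail cannot be exactly one.

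Here is the example showing that Theorem~\ref{thm:weak2} fails without monotonicity. Call $n$ exceptional if it is odd and lies outside $\bigcup_{i\ge1}[4^i,4^i+2^i)$. Put $q_n=(2q_1\cdots q_{n-1})^n$ for exceptional $n$, and $q_n=\lfloor\log(n+8)\rfloor$ otherwise. Then $Q$ is infinite in limit, and every pair $(K,A)$ is divergent because $2^i/i^{|K|}\to\infty$. The numbers in $[0,1)$ with a given digit at an exceptional position $n$ lie in $q_1\cdots q_{n-1}$ intervals of length at most $1/q_n$. So, outside a set of dimension zero, each digit occurs at only finitely many exceptional positions, and hence at $O(\sqrt n)$ odd positions up to $n$. Since
$$
Q_n^{(1)}\sim W_n(\{0\},2\N)\sim\frac{n}{2\log n},
$$
it follows that $\sN_1(Q)\cap\sN^{II}_{Ab}(Q)$ has dimension zero.

Finally, \cite{AJM} uses a variant of Definition~\ref{def:normal}. It compares $N_n(B,x)$ with its expectation and ignores blocks whose expectation is bounded. The two definitions agree when $Q$ is infinite in limit and $k$-divergent. Under the variant, Theorem~\ref{thm:freq} settles the question for every $Q$ that is infinite in limit: the divergent orders can be prescribed freely, and the others hold vacuously. Theorem~\ref{thm:all} refers to Definition~\ref{def:normal}, and constant sequences show that it fails for the variant. We do not classify the possible sets $S$ for the variant when $\liminf q_n<\infty$.

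\section{Proof of results}

We write $\lambda$ for Lebesgue measure.

\begin{lem}\label{lem:sum}
Let $\mathcal Z$ be a non-empty set of integer sequences $(z_n)$ with $|z_n|<q_n$, having $P_n$ distinct initial segments of length $n$. Put $Z=\{\sum_nz_n\delta_n:(z_n)\in\mathcal Z\}$. For every $Y\subseteq\mathbb R$,
$$
\dim_H(Y+Z)\le\dim_HY+\limsup_{n\to\infty}\frac{\log P_n}{\log(q_1\cdots q_{n-1})}.
$$
\end{lem}

\begin{proof}
Let $\gamma$ exceed the upper limit, and let $I$ be an interval of small length $t$, where $\delta_n\le t<\delta_{n-1}$. As $|\sum_{i>n}z_i\delta_i|\le\delta_n$, the set $I+Z$ is covered by $P_n\le\delta_{n-1}^{-\gamma}\le t^{-\gamma}$ intervals of length $3t$. Applying this to each interval of a cover of $Y$, we see that $Y+Z$ has zero $(s+\gamma)$-dimensional measure for every $s>\dim_HY$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $x\in\sN(Q)$ have digits $E_n$. Put $Q_n^{(0)}=n$, and let the empty block occur at every position. For $k\ge0$ and $M\ge1$ we have $\sum_{c<M}N_n(0^kc,x)\le N_n(0^k,x)$, so $\limsup_nQ_n^{(k+1)}/Q_n^{(k)}\le1/M$. Hence
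\begin{equation}\label{eq:scales}
Q_n^{(k+1)}=o\bigl(Q_n^{(k)}\bigr)\qquad(k\ge0).
\end{equation}
In particular $Q$ is fully divergent.

Let $R_n(k,M)$ count the $j\le n$ with $E_j,\dots,E_{j+k-1}<M$. For fixed $k$ and $M$ it is asymptotic to $M^kQ_n^{(k)}$. By \eqref{eq:scales} there are integers $1<n_1<n_2<\cdots$ such that
$$
M^2R_n(k+1,M)\le Q_n^{(k)}\qquad(0\le k\le M,\ n\ge n_M-M).
$$
Let $M_n$ be the number of $M$ with $n_M\le n$. This sequence is non-decreasing and tends to infinity, and for each fixed $k\ge0$,
\begin{equation}\label{eq:slow}
M_{n+k}R_n(k+1,M_{n+k})=o\bigl(Q_n^{(k)}\bigr).
\end{equation}

In this proof, call a position $n$ \emph{small} if $E_n<M_n$, and call a maximal interval of small positions a \emph{run}. By \eqref{eq:slow} with $k=0$, the small positions have density zero, so runs are finite. Set $F_n=\lfloor E_n/2\rfloor$ if $n$ is the first position of a run whose length is not in $S$, and $F_n=E_n$ otherwise. Since $F_n\le E_n$, these are the digits of a number $y$ with $\lfloor y\rfloor=\lfloor x\rfloor$. Moreover
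\begin{equation}\label{eq:cheap}
\sum_{i\le n}(E_i-F_i)\le M_nR_n(1,M_n)=o(n).
\end{equation}

Fix $B=(b_1,\dots,b_k)$, and let $B'$ and $B''$ be obtained by replacing $b_1$ with $2b_1$ and $2b_1+1$. Suppose that $j$ is large, and that $B$ occurs at $j$ in $y$ or one of $B,B',B''$ occurs at $j$ in $x$. Then $j,\dots,j+k-1$ are small. The number of $j\le n$ for which these positions are small without forming a whole run is at most $2R_n(k+1,M_{n+k})=o(Q_n^{(k)})$. When they do form a run, $B$ occurs there in $y$ exactly when $B$ occurs in $x$ (if $k\in S$), or exactly when $B'$ or $B''$ occurs in $x$ (if $k\notin S$). So $N_n(B,y)/Q_n^{(k)}$ tends to $1$ for $k\in S$ and to $2$ for $k\notin S$. Thus $y\in Y:=\RN(Q)\cap\ES$.

Now fix $\epsilon>0$. Let $\mathcal Z_m$ consist of the integer sequences with $0\le z_n<q_n$ for all $n$ and $z_1+\dots+z_n\le\epsilon n$ for all $n\ge m$. Let $Z_m$ be the corresponding set of sums. By \eqref{eq:cheap}, $\sN(Q)\subseteq\bigcup_m(Y+Z_m)$. For $n\ge m$, the number of initial segments of length $n$ in $\mathcal Z_m$ is at most
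$$
\binom{n+\lfloor\epsilon n\rfloor}{n}\le2^{\gamma n},\qquad\gamma=(1+\epsilon)\log_2(1+\epsilon)-\epsilon\log_2\epsilon .
$$
Since $q_1\cdots q_{n-1}\ge2^{n-1}$, Lemma~\ref{lem:sum} gives $\dim_H\sN(Q)\le\dim_HY+\gamma$. Let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauge}]
The sequence $(\eta_n)$ is non-decreasing. Suppose first that $\eta_n=o(Q_n^{(k)})$. We show that $\mathcal H^h([0,1)\setminus\sN_k(Q))=0$.

Fix a block $B$ of length $k$, and view $N_n=N_n(B,\cdot)$ as a random variable on $([0,1),\lambda)$. The digits are independent and uniform, so $Q_n^{(k)}-O(1)\le\Ex N_n\le Q_n^{(k)}$. Splitting the starting positions mod $k$ writes $N_n$ as a sum of $k$ sums of independent indicators. An indicator $\zeta$ of mean $p$ satisfies $\Ex e^{t(\zeta-p)}\le e^{pt^2}$ for $|t|\le1$. So H\"older's inequality gives
$$
\Ex e^{t(N_n-\Ex N_n)}\le\exp\bigl(kt^2Q_n^{(k)}\bigr)\qquad(|t|\le1/k).
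$$
Let $n_s$ be the least $n$ with $Q_n^{(k)}\ge s$. For rational $\epsilon\in(0,1)$ let
$$
G_s(B,\epsilon)=\bigl\{|N_{n_s}-\Ex N_{n_s}|\ge\epsilon Q_{n_s}^{(k)}\bigr\}.
$$
Taking $t=\pm\epsilon/(2k)$ yields $\lambda(G_s(B,\epsilon))\le2e^{-\epsilon^2s/(4k)}$. This set is a union of cylinders $C$ of order $n_s+k$, and over these cylinders
$$
\sum_Ch(|C|)=\lambda(G_s(B,\epsilon))\,e^{\eta_{n_s+k}}\le2\exp\Bigl(-\frac{\epsilon^2s}{4k}+o(s)\Bigr).
$$
This is summable in $s$, so $\limsup_sG_s(B,\epsilon)$ is $\mathcal H^h$-null. A number outside these countably many null sets has $N_{n_s}(B,x)\sim s$ for every $B$ of length $k$. By monotonicity in $n$, it lies in $\sN_k(Q)$.

Suppose now that $\eta_n/Q_n^{(k)}\not\to0$. Then there is $\epsilon>0$ such that $\eta_a\ge8\epsilon Q_a^{(k)}$ for infinitely many $a$. By Theorem~\ref{thm:typical} and Egorov's theorem, there is $X\subseteq[0,1)$ with $\lambda(X)>0$ such that, for each $l$ and each block $B$ of length $l$, the ratio $N_n(B,x)/Q_n^{(l)}$ tends to $1$ uniformly on $X$. Let $l_1,l_2,\dots$ list $\N\setminus S$, each element appearing infinitely often.

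We choose windows $(a_i,b_i]$ inductively, with $b_0=0$. Take $a_i>b_{i-1}$ with $\eta_{a_i}\ge8\epsilon Q_{a_i}^{(k)}$. Put $\rho_i=\epsilon Q_{a_i}^{(l_i)}$, and let $b_i$ be least with $Q_{b_i}^{(l_i)}\ge Q_{a_i}^{(l_i)}+\rho_i$. Call $j\in(a_i,b_i]$ \emph{marked} for $x$ if $1^{l_i}$ occurs at $j$ and both $E_{j-1}$ and $E_{j+l_i}$ exceed $i$.

As $a_i\to\infty$ with $i$ fixed, each block of length $l_i$ starts $(1+o(1))\rho_i$ times in the window. By \eqref{eq:scales}, each block of length $l_i+1$ starts $o(\rho_i)$ times in $[1,b_i]$. Both estimates are uniform on $X$. So we may take $a_i$ large enough that, for all $x\in X$,
\begin{enumerate}
\item $b_{i-1}+l_i\le\rho_i$;
\item the blocks $1^{l_i}$ and $01^{l_i-1}$ together start at most $3\rho_i$ times in $(a_i,b_i]$;
\item at least $\rho_i/2$ positions in $(a_i,b_i]$ are marked.
\end{enumerate}
For $x\in X$, let $y=\Phi(x)$ be obtained by changing the digit $1$ to $0$ at every marked position.

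We claim that $y\in\ES$. If $l\notin S$ and $l_i=l$, then $N_{b_i}(1^l,y)\le N_{b_i}(1^l,x)-\rho_i/2$ by (3). Along these $i$ we have $\rho_i/Q_{b_i}^{(l)}\to\epsilon/(1+\epsilon)$, so $y\notin\sN_l(Q)$. Next let $B$ have length $m\in S$, and suppose that it occurs at a large position $j$ in exactly one of $x$ and $y$. Then $[j,j+m)$ contains a marked position $j'$, lying in a window whose index $i$ exceeds all digits of $B$. It therefore contains neither $j'-1$ nor $j'+l_i$. So $j=j'$ and $m\le l_i$. As $m\ne l_i$, the block $1^{m+1}$ occurs at $j$ in $x$. Hence
$$
|N_n(B,y)-N_n(B,x)|\le N_n(1^{m+1},x)+O(1)=o\bigl(Q_n^{(m)}\bigr),
$$
which proves the claim.

Let $a_i\le n<a_{i+1}$, and let $C$ be a cylinder of order $n$ that meets $\Phi(X)$. Let $J$ be the set of $j\in(a_i,b_i]$ with $j\le n-l_i$ at which $01^{l_i-1}$ occurs in the points of $C$. A preimage has $01^{l_i-1}$ or $1^{l_i}$ at each such $j$, so $|J|\le3\rho_i$ by (2). If $\Phi(x)\in C$, then the marked positions of $x$ up to $n$ lie in
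$$
[1,b_{i-1}]\cup J\cup(n-l_i,n].
$$
By (1) and $l_i\ge k$, the number of possibilities for this set of marked positions is at most
$$
2^{4\rho_i}\le\exp\bigl(4\epsilon Q_{a_i}^{(k)}\bigr)\le e^{\eta_n/2}.
$$

An interval $I$ with $\delta_{n+1}\le|I|<\delta_n$ meets at most two cylinders of order $n$. The marked positions beyond $n$ contribute between $0$ and $2\delta_{n+1}$ to $x-\Phi(x)$. So $\Phi^{-1}(I)$ is covered by at most $2e^{\eta_n/2}$ intervals of length $3|I|$. Since $h(|I|)\ge e^{\eta_n}|I|$, its outer Lebesgue measure is at most $6e^{-\eta_n/2}h(|I|)$. Consequently every cover of $\Phi(X)$ by intervals shorter than $\delta_n$, where $n\ge a_1$, satisfies
$$
\sum_Ih(|I|)\ge\tfrac16e^{\eta_n/2}\lambda(X).
$$
As $\eta_n\to\infty$, we get $\mathcal H^h(\Phi(X))=\infty$.
\end{proof}

For Theorem~\ref{thm:freq} we need a strong law that can be made effective. Implied constants in it may depend on $a$.

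\begin{lem}\label{lem:law}
Let $\Omega$ be a countable product of finite sets, with the uniform product measure. For each $a\in\N$ let $Y_n^a=\sum_{j\le n}\zeta_j^a$, where each $\zeta_j^a$ is an indicator depending on finitely many coordinates. Let $V_n^a=\sum_{j\le n}\sigma_j^a\to\infty$, where $0\le\sigma_j^a=O(1)$. Assume that $\Ex\zeta_j^a=O(\sigma_j^a)$ and $\Var Y_n^a=O(V_n^a)$. Then there is a compact set $\Omega_0$ with $\Pb(\Omega_0)>1/2$ on which
$$
Y_n^a=\Ex Y_n^a+o(V_n^a)\qquad\text{for every }a.
$$
If the $\sigma_j^a$ are rational, and the finite sets, the $\zeta_j^a$, and the $\sigma_j^a$ are uniformly computable, then $\Omega_0$ contains a computable point.
\end{lem}

\begin{proof}
Let $n(a,s)$ be the least $n$ with $V_n^a\ge s^3$, so that $V^a_{n(a,s)}=s^3+O(1)$. With $Y=Y^a_{n(a,s)}$ put
$$
G_{a,s}=\bigl\{(Y-\Ex Y)^2>2^{a+2}s^2\Var Y\bigr\}.
$$
This set is clopen, and $\Pb(G_{a,s})\le2^{-a-2}s^{-2}$ by Chebyshev's inequality. These bounds sum to $\pi^2/24<1/2$. Let $\Omega_0$ be the complement of $\bigcup_{a,s}G_{a,s}$. On $\Omega_0$ we have $Y_n^a-\Ex Y_n^a=O(s^{5/2})$ at $n=n(a,s)$. Between $n(a,s)$ and $n(a,s+1)$, the sum $Y_n^a$ is monotone and its mean changes by $O(s^2)$. This proves the first assertion.

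For the second, put $\Psi=\sum_{a,s}\one_{G_{a,s}}$. The conditional expectation of $\Psi$ given a finite initial segment can be computed to any accuracy. Indeed each term is a computable rational, and the tails are controlled by the bounds above. We have $\Ex\Psi<1$. If an initial segment has conditional expectation less than $1$, then so does one of its one-step extensions, and we can find one by approximating them all. Iterating gives a computable point. It lies in no $G_{a,s}$, since otherwise a long initial segment would force $\Psi\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:freq}]
Put $q_i=2$ for $i\le0$. Let $L_n$ be the largest integer $L\ge1$ such that $q_i\ge2^L$ whenever $|i-n|\le L^2$. Then $L_n\to\infty$ and $L_n\le\min(n,\log_2q_n)$. From $(L-1)^2+(2L-1)=L^2$ we obtain
\begin{equation}\label{eq:lip}
|i-j|<2\max(L_i,L_j)\implies|L_i-L_j|\le1 .
\end{equation}

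\emph{The construction.} Let $\omega=(E_n,u_n)_{n\ge1}$ have independent entries, with $E_n$ uniform on $\{0,\dots,q_n-1\}$ and $u_n$ uniform on $2^{-n}\mathbb Z\cap[0,1)$. Then $x(\omega)=\sum_nE_n\delta_n$ is uniform on $[0,1]$.

Call a position $n\ge1$ \emph{low} if $E_n<L_n$, and put $J_j=[j-L_j,j+L_j)$. For a shape $K$, call $j+K$ a \emph{cluster} if it is exactly the set of low positions in $J_j$. Distinct clusters are disjoint. Indeed, if clusters with least elements $j<j'$ met, then $j'-j\le L_j-1\le L_{j'}$ by \eqref{eq:lip}. So $j$ would be a low position of $J_{j'}$ to the left of $j'$, which is impossible.

For each shape $K$ fix an effective listing $B_1,B_2,\dots$ of its patterns, and put $\Lambda_K(j)=\prod_{t\in K}L_{j+t}$. Given a cluster $j+K$, lay half-open intervals $I_1,I_2,\dots$ end to end, starting at $0$, with
$$
|I_i|=f_{B_i}(j)/\Lambda_K(j).
$$
If $u_j\in I_i$ and $B_i(t)<L_{j+t}$ for all $t\in K$, give the cluster the \emph{label} $B_i$ and set $F_{j+t}=B_i(t)$ for $t\in K$.

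A position in no labelled cluster is \emph{free}. For the finitely many free $n$ with $L_n<3$, set $F_n=E_n$. For the other free $n$, put $v_n=\lfloor q_n/L_n\rfloor$, fix an element $c_n$ of $\{1,\dots,L_n-2\}$ nearest to $L_nx_{n-1}$, and set
$$
F_n=c_nv_n+(E_n\bmod v_n).
$$
We always have $0\le F_n<q_n$, and $F_n<q_n-1$ when $L_n\ge3$. So the $F_n$ are the digits of a number $y=y(\omega)\in[0,1)$. Along the free positions,
\begin{equation}\label{eq:free}
F_n\to\infty,\qquad T_{Q,n-1}(y)-x_{n-1}=O\Bigl(\frac1{L_n}+\frac{L_n}{q_n}\Bigr)\to0,
\end{equation}
because $F_n\ge v_n$ and $|c_n-L_nx_{n-1}|\le2$ for large free $n$.

\emph{Means.} Fix a divergent pair $(K,A)$ and a pattern $B$ of shape $K$. Write $w=w_K$ and $\Lambda=\Lambda_K$. Let $\xi_j$ indicate that $j+K$ is a cluster with label $B$. Let $\xi_j'$ indicate that all positions of $j+K$ are low but $j+K$ is not a cluster. By \eqref{eq:free}, an occurrence of $B$ in $y$ at a large position uses only positions in labelled clusters, and these are low. So for large $j$,
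\begin{equation}\label{eq:sandwich}
\xi_j\le\one\{B\text{ occurs at $j$ in }y\}\le\xi_j+\xi_j' .
\end{equation}

Discarding finitely many $j$, assume $L_j>\max(3,\max K)$. Let $U_j$ be the event that all of $j+K$ is low. Then $\Pb(U_j)=\Lambda(j)w(j)$, and $L_j\le\Lambda(j)\le(L_j+1)^{|K|}$ by \eqref{eq:lip}. Let $U_j^+\subseteq U_j$ be the event that, in addition, some $i\notin j+K$ with $|i-j|\le3L_j$ is low. Each such $i$ has $q_i\ge2^{L_j}$, so it is low with probability at most $(\log_2q_i)/q_i\le L_j2^{-L_j}$. Hence
\begin{equation}\label{eq:crowd}
\Pb(U_j^+)\le6L_j^22^{-L_j}\Lambda(j)w(j)=o\bigl(w(j)/L_j\bigr).
\end{equation}

Since $\xi_j'\le\one_{U_j^+}$, the set $j+K$ is a cluster with probability $(\Lambda(j)+o(1))w(j)$, and this event is independent of $u_j$. Say $B=B_i$. The lengths of $I_1,\dots,I_i$ tend to zero as $j\to\infty$. So for large $j$ we have $I_i\subseteq[0,1)$, and also $B(t)<L_{j+t}$ for all $t\in K$. The label is then $B$ with probability $f_B(j)/\Lambda(j)+O(2^{-j})$. As $\Lambda(j)\le(j+1)^{|K|}$, we conclude that
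\begin{equation}\label{eq:means}
\Ex\xi_j=(f_B(j)+o(1))w(j),\qquad\Ex\xi_j'=o(w(j)).
\end{equation}

\emph{Variances.} Let $(\zeta_j)$ be either $(\one_A(j)\xi_j)$ or $(\one_A(j)\xi_j')$, and put
$$
\sigma_j=\one_A(j)(1+f_B(j))w(j).
$$
The $\sigma_j$ are bounded because $f_B(j)=o(q_j)$. The variable $\zeta_j$ depends only on coordinates in $J_j$. If $i>j$ and $J_i$ meets $J_j$, then $i-j\le L_i+L_j-1$, and so $i-j\le2L_j$ by \eqref{eq:lip}. In that case $\zeta_i\zeta_j=1$ implies $U_j^+$, since $i+\max K$ is low and lies outside $j+K$. By \eqref{eq:crowd},
$$
\sum_{j<i\le n}\operatorname{Cov}(\zeta_i,\zeta_j)\le2L_j\one_A(j)\Pb(U_j^+)=O(\sigma_j).
$$
Together with \eqref{eq:means}, this gives $\Var\sum_{j\le n}\zeta_j=O(\sum_{j\le n}\sigma_j)$.

Apply Lemma~\ref{lem:law} to these countably many sequences, and also to the independent indicators $\one\{j\text{ is low}\}$ with $\sigma_j=1$. Let $\omega\in\Omega_0$. Then \eqref{eq:sandwich} and \eqref{eq:means} give \eqref{eq:freq} for $y(\omega)$. The low positions have density zero because $L_j/q_j\to0$, so $y(\omega)\in\Dx$ by \eqref{eq:free}.

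\emph{Dimension.} The difference $E_n-F_n$ either has absolute value less than $L_n$, or is a multiple of $v_n$ in $(-q_n,q_n)$. Since $q_n/v_n\le2L_n$, it lies in a set of at most $6L_n$ integers that does not depend on $\omega$. Therefore $x(\Omega_0)\subseteq y(\Omega_0)+Z$ for a set $Z$ as in Lemma~\ref{lem:sum} with
$$
\log P_n\le\sum_{i<n}\log(6\log_2q_i)+\log(6n)=o\bigl(\log(q_1\cdots q_{n-1})\bigr).
$$
The compact set $x(\Omega_0)$ has Lebesgue measure at least $1/2$. By Lemma~\ref{lem:sum}, $\dim_Hy(\Omega_0)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak1}]
We allow a little extra freedom for use in Theorem~\ref{thm:comp}. Let $\theta:\N^2\to[0,1]$ satisfy
\begin{equation}\label{eq:theta}
k\in S\iff\lim_{s\to\infty}\theta(k,s)=0 .
\end{equation}
For instance, $\theta(k,s)=1-\one_S(k)$ will do. Set $\varphi_K(j)=\theta(k,s)$ if $K=[k]$ and $2^{s^2}\le Q_j^{(k)}<2^{s^2+1}$ for some $s\in\N$. In all other cases set $\varphi_K(j)=0$. Define
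$$
e_n(K,A)=\frac1{W_n(K,A)}\sum_{j\le n,\ j\in A}\varphi_K(j)w_K(j)\in[0,1].
$$
At the last $n$ with $Q_n^{(k)}<2^{s^2}$ we have $e_n([k],\N)\le2^{(s-1)^2+1}/(2^{s^2}-1)$. At the last $n$ with $Q_n^{(k)}<2^{s^2+1}$ we have $e_n([k],\N)\ge\theta(k,s)/4$. Also $\varphi_{[k]}(j)\to0$ if $k\in S$. Hence
\begin{equation}\label{eq:e}
\liminf_{n\to\infty}e_n(K,\N)=0\ \text{ for all }K,\qquad e_n([k],\N)\to0\iff k\in S .
\end{equation}
Apply Theorem~\ref{thm:freq} with $f_B=1+\varphi_K$ for $B$ of shape $K$. The resulting numbers $y$ satisfy $N_n(B,y)/Q_n^{(k)}=1+e_n([k],\N)+o(1)$ for all blocks $B$ of length $k$. So they lie in $\RN(Q)\cap\ES$.
\end{proof}

When $Q$ is non-decreasing, each $w_K$ is non-increasing and at most $1$. Let $g:\N\to[0,C]$ have period $\tau$ and mean $\bar g$. Summation by parts gives
\begin{equation}\label{eq:abel}
\Bigl|\sum_{a<j\le b}(g(j)-\bar g)w_K(j)\Bigr|\le C\tau\qquad(0\le a<b).
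\end{equation}
In particular $W_n(K,A)=d(A)W_n(K)+O(1)$. If $Q$ is also fully divergent, then all pairs are divergent, because $W_n(K)\ge Q_n^{(1+\max K)}$.

\begin{proof}[Proof of Theorem~\ref{thm:weak2}]
With $p$ running over the primes, put
$$
g(j)=1+\sum_{p\le j}2^{-p^2}\bigl(p\one_{p\mid j}-1\bigr)\in[\tfrac12,\tfrac32].
$$
Let $A$ be the class of $r$ mod $m$. Truncating the sum at a fixed prime gives a periodic function, and the omitted tail is uniformly small. So \eqref{eq:abel} gives, for every shape $K$,
$$
\frac1{W_n(K,A)}\sum_{j\le n,\ j\in A}g(j)w_K(j)\longrightarrow g_A:=1+\sum_{p\mid m}2^{-p^2}\bigl(p\one_{p\mid r}-1\bigr).
$$
We have $g_\N=1$. If $m\ge2$ then $g_A\ne1$, since the term of the least prime $p\mid m$ has absolute value at least $2^{-p^2}>\sum_{l>p}l2^{-l^2}$.

Apply Theorem~\ref{thm:freq} with $f_B=g+\varphi_K$. For all $(K,A)$ and all $B$ of shape $K$, the resulting numbers $y$ satisfy
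$$
\frac{N_n(B,A,y)}{W_n(K,A)}=g_A+e_n(K,A)+o(1).
$$
The main term is at least $1/2$ and does not depend on $B$, so $y$ is ratio normal for every pair. Taking $A=\N$ and using \eqref{eq:e} shows that $y\in\ES$. If $A$ has modulus $m\ge2$, then $e_n(K,A)\le(m+o(1))e_n(K,\N)$. By \eqref{eq:e} the ratio has $g_A\ne1$ as a limit point, so $y$ is not $(K,A)$-normal for any shape $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Suppose that $y\in\mathscr X$ and $A\notin\mathcal F_K$. There are a pattern $B$ of shape $K$ and a subsequence along which $N_n(B,A,y)/W_n(K)$ stays away from $d(A)$. Pass to a further subsequence along which $N_n(B,A',y)/W_n(K)$ converges in $[0,\infty]$ for every progression $A'$. The limits form a content that agrees with $d$ on $\mathcal F_K$ but not at $A$. So $\mathcal F_K$ is closed.

Conversely, assume that every $\mathcal F_K$ is closed. Fix $K$ and write $W_n=W_n(K)$. We define one function $f$, to serve as $f_B$ for all $B$ of shape $K$. If $\mathcal F_K$ contains every progression, take $f=1$.

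Otherwise, for each $A\notin\mathcal F_K$ choose a content $\nu_A$ that agrees with $d$ on $\mathcal F_K$ but not at $A$. Let $A_1,A_2,\dots$ list these progressions, each infinitely often. Define
$$
g_s(j)=s!\,\min\{2,\nu_{A_s}(C)\},\qquad\text{where $C$ is the class of $j$ mod $s!$}.
$$
If $A$ has modulus at most $s$, then $g_s\one_A$ has period $s!$ and mean
$$
\mu_s(A)=\sum_{C\subseteq A}\min\{2,\nu_{A_s}(C)\}\le2\,s!,
$$
the sum being over classes mod $s!$. This mean equals $\nu_{A_s}(A)$ when $\nu_{A_s}(A)\le2$, and it is at least $2$ otherwise. Choose $n_1<n_2<\cdots$ so that
$$
L_j\ge s\cdot s!\quad(j>n_s),\qquad W_{n_s}\ge s\sum_{i\le s}(i!)^2,\qquad W_{n_{s+1}}\ge s\cdot s!\,W_{n_s}.
$$
Put $f(j)=g_s(j)$ for $n_s<j\le n_{s+1}$, and $f(j)=0$ for $j\le n_1$. Then $f(j)=o(L_j)$. Having done this for every shape, let $y$ be any number given by Theorem~\ref{thm:freq}.

If $A\in\mathcal F_K$, then $\mu_s(A)=d(A)$ for all large $s$. By \eqref{eq:abel}, for $n_s<n\le n_{s+1}$,
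$$
\sum_{j\le n,\ j\in A}f(j)w_K(j)=d(A)W_n+O\Bigl(\sum_{i\le s}(i!)^2\Bigr)=(d(A)+o(1))W_n .
$$
So $y$ is $(K,A)$-normal. If $A\notin\mathcal F_K$, let $s\to\infty$ through values with $A_s=A$, and take $n=n_{s+1}$. The same sum is then
$$
\mu_s(A)W_n+O\bigl((s!)^2+s!\,W_{n_s}\bigr)=(\mu_s(A)+o(1))W_n .
$$
Here $\mu_s(A)$ either equals the fixed number $\nu_A(A)\ne d(A)$ or is at least $2$. By \eqref{eq:freq}, $y$ is not $(K,A)$-normal. Thus $y\in\mathscr X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
Let $x\in\ES$ be computable. Its digits are computable: by exact arithmetic if $x$ is rational, and otherwise because $q_1\cdots q_nx$ is never an integer. Now $k\in S$ if and only if, for all blocks $B$ of length $k$ and all $a$, there is $b$ such that $|N_n(B,x)/Q_n^{(k)}-1|\le1/a$ for all $n\ge b$. So $S$ is $\Pi^0_3$.

Conversely, assume \eqref{eq:pi3}. Let $\beta(k,a,s)$ be the least $b\le s$ such that $R(k,a,b,c)$ holds for all $c\le s$, or $s+1$ if there is none. This is eventually constant in $s$ if and only if $\exists b\,\forall c\ R(k,a,b,c)$. Put $\theta(k,s)=1/a$ for the least $a\le s$ with $\beta(k,a,s+1)\ne\beta(k,a,s)$, and $\theta(k,s)=0$ if there is no such $a$. Then $\theta$ is computable, takes rational values, and satisfies \eqref{eq:theta}.

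With this $\theta$, the functions $f_B$ in the proofs of Theorems~\ref{thm:weak1} and~\ref{thm:weak2} are rational and uniformly computable. So is the sequence $(L_n)$. Run the proof of Theorem~\ref{thm:freq} with $x_n=0$. In the setting of Theorem~\ref{thm:weak1} use only the pairs $([k],\N)$, and in that of Theorem~\ref{thm:weak2} use all pairs. In either case this is a computable list of divergent pairs, so Lemma~\ref{lem:law} provides a computable $\omega\in\Omega_0$.

The digit $F_n$ of $y(\omega)$ is found by inspecting the coordinates in $\bigcup_{j\le n}J_j$ and testing finitely many possible labels. Hence $y(\omega)$ is computable. It lies in $\ES$ in the first case and in the set \eqref{eq:APset} in the second.
\end{proof}

\end{document}
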